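\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\gr}{\mathfrak g}
\newcommand{\Cm}{\mathfrak m}
\newcommand{\Cr}{\mathfrak r}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ls}{\limsup_{t\to\infty}}
\DeclareMathOperator{\curl}{curl}

\title[Weighted Enstrophy and Intertwinement]{Weighted Enstrophy and Intertwinement: A Short Proof of Global Well-Posedness and Self-Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

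\begin{document}

\begin{abstract}
Carlson, Farhat, Martinez, and Victor found conditions under which two families of bi-directional couplings of the 2D Navier--Stokes equations, the nudging and direct-replacement intertwinements, are globally well-posed and self-synchronize. Their analysis of the second family splits into five regimes, two of them perturbative. We give a short, self-contained proof based on one observation: if the low and high modes are weighted correctly, the nonlinear terms in the enstrophy balance cancel, up to an error controlled by a heat equation. The argument also yields more. Global well-posedness holds for every matrix in these families and every cut-off, and the synchronization threshold does not depend on the initial data.
\end{abstract}

\maketitle

{\noindent\small\textbf{Keywords:} intertwinement, synchronization, weighted enstrophy, continuous data assimilation, Navier--Stokes equations}

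\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In \cite{FP}, C.~Foias and G.~Prodi proved that two solutions of the two-dimensional Navier--Stokes equations (NSE) approach each other as soon as sufficiently many of their low modes do. Continuous data assimilation makes constructive use of this fact. The algorithm of Olson and Titi \cite{OT} overwrites the low modes of a model solution with observed ones, and that of Azouani, Olson, and Titi \cite{AOT} relaxes them toward the observations. In both, one solution drives the other.

Carlson, Farhat, Martinez, and Victor \cite{CFMV1} let the two solutions drive each other. They call the resulting system an \emph{intertwinement}:
\begin{equation}\label{eq:system}
\frac{dv_i}{dt}+\nu Av_i+B(v_i)=g_i+m_{i1}F(v_1)+m_{i2}F(v_2),\qquad i=1,2.
\end{equation}
Here the domain is the periodic box $[0,2\pi]^2$, $\nu>0$ is the viscosity, $\mathbb P$ is the Leray projection, $A=-\mathbb P\Delta$, $B(u,u')=\mathbb P(u\cdot\nabla u')$, and $B(u)=B(u,u)$. The coupling is specified by an operator $F$ and a real matrix $M=(m_{ij})$. In \cite{CFMV2}, the same authors established global well-posedness and synchronization for two families of intertwinements that contain the algorithms of \cite{AOT,OT}. We know of no other proof of their results, and our purpose is to give a simpler one. No result of \cite{CFMV1,CFMV2} is used.

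\subsection{Main Goals and Results}

Let $H$ and $V$ be the spaces of periodic, mean-free, divergence-free vector fields in $L^2$ and $H^1$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and norm of $L^2$, $|\cdot|_p$ for the $L^p$ norm, and $\|u\|=|A^{1/2}u|$. The projection onto wavenumbers $|k|\le N$ is $P_N$, and $Q_N=I-P_N$. Operators act componentwise on pairs $v=(v_1,v_2)$, and $\|v\|^2=\|v_1\|^2+\|v_2\|^2$, with the same convention for $|v|$. Given a cut-off $K>0$ and a force $g\in L^\infty(0,\infty;H)^2$, put
\[
P=P_K,\quad Q=Q_K,\quad L_K=\ln(e+K)^{1/2},\quad
\gr_j=\nu^{-2}\sup_{t\ge0}|g_j(t)|,\quad \gr^2=\gr_1^2+\gr_2^2.
\]
The following notions are taken from \cite{CFMV1,CFMV2}.

\begin{Def}
System \eqref{eq:system} is \textbf{globally well-posed} if each $g$ as above and each initial value $v_0\in V\times V$ determine a unique solution that lies in
\[
\cX_T=\big(C([0,T];V)\cap L^2(0,T;D(A))\big)^2\qquad\text{for all }T>0.
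\]
A pair $(f_1,f_2)$ is \textbf{synchronous} if $|f_1(t)-f_2(t)|\to0$ as $t\to\infty$. For a given synchronous $g$, the system is \textbf{self-synchronous} if all its solutions are synchronous. It is \textbf{finite-dimensionally-driven self-synchronous} if each synchronous $g$ admits an $N$ such that every solution $v$ with $P_Nv$ synchronous is itself synchronous.
\end{Def}

\begin{Def}
A \textbf{nudging intertwinement} has $F(u)=Pu$ and $M$ in one of the classes
\[
\cM_\mu^{sym}=\left\{\begin{pmatrix}-\mu_1&\mu_2\\ \mu_2&-\mu_1\end{pmatrix}:\mu_1\ge\mu_2\ge0\right\},\quad
\cM_\mu^{mut}=\left\{\begin{pmatrix}-\mu_1&\mu_1\\ \mu_2&-\mu_2\end{pmatrix}:\mu_1,\mu_2\ge0\right\}.
\]
A \textbf{direct-replacement intertwinement} has $F(u)=PB(u)$ and $M$ in one of the classes
\[
\cM_\theta^{sym}=\left\{\begin{pmatrix}\theta_1&-\theta_2\\ -\theta_2&\theta_1\end{pmatrix}:\theta_2\in\mathbb R\right\},\quad
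\cM_\theta^{mut}=\left\{\begin{pmatrix}\theta_1&-\theta_1\\ -\theta_2&\theta_2\end{pmatrix}:0\le\theta_2\le1\right\},
\]
where $\theta_1=1-\theta_2$. The classes are called \textbf{symmetric} and \textbf{mutual}, respectively.
\end{Def}

\subsubsection{Global Well-Posedness}

\begin{Thm}\label{thm:gwp}
All nudging and direct-replacement intertwinements are globally well-posed, for every $K>0$.
\end{Thm}

This contains \cite[Theorems 1.1.1--1.1.3]{CFMV2}. There, the matrices in $\cM_\theta^{sym}$ with $\theta_1\notin\{1/2,1\}$ are subject to conditions on $K$ and $\theta_1$ that depend on $g$ and $v_0$.

\subsubsection{Uniform-in-time Estimates}
For a global solution, set
\[
\Cm=\nu^{-1}\ls\min\{\|v_1(t)\|,\|v_2(t)\|\}.
\]

\begin{Thm}\label{thm:bound:nudge}
Every solution of a nudging intertwinement satisfies $\Cm\le\gr$, and
\[
\ls\|v(t)\|\le
\begin{cases}
\nu\gr\,\max\{\mu_1/\mu_2,\mu_2/\mu_1\}^{1/2},& M\in\cM_\mu^{mut},\ \mu_1\mu_2>0,\\
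\nu\gr,& M\in\cM_\mu^{sym}.
\end{cases}
\]
If $M\in\cM_\mu^{sym}$, $\gamma:=\mu_1-\mu_2\in(0,\nu K^2]$, and $g=f+\gamma\tilde g$, then also
\begin{equation}\label{eq:split}
\ls\|v(t)\|\le(\nu\gamma)^{-1/2}\sup_{t\ge0}|f(t)|+\sup_{t\ge0}\|\tilde g(t)\|.
\end{equation}
\end{Thm}

\begin{Thm}\label{thm:bound:dr}
For each $\Theta\ge1$ there are constants $C_0,C_1$, depending only on $\Theta$, with the following property. If $g$ is synchronous and
\begin{equation}\label{cond:K}
|\theta_2|\le\Theta,\qquad K\ge C_0L_K\gr,
\end{equation}
then every solution of the direct-replacement intertwinement satisfies
\[
\ls\|v(t)\|\le C_1\nu\gr.
\]
For synchronous $g$ and any $K>0$, one has $\Cm\le\gr$ if $M\in\cM_\theta^{mut}$, and $\ls\|v(t)\|\le\nu\gr$ if $\theta_1=\theta_2=1/2$.
\end{Thm}

Theorem \ref{thm:bound:nudge} is \cite[Theorem 1.1.4]{CFMV2}, with the bound for split forces corrected (Remark \ref{rmk:split}). Theorem \ref{thm:bound:dr} with $\Theta=1$ gives \cite[Theorems 1.1.6--1.1.9]{CFMV2}; see Remark \ref{rmk:reading}.

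\subsubsection{Synchronization Properties}
Below, $C_L$ is the Ladyzhenskaya constant from \eqref{eq:interp}.

\begin{Thm}\label{thm:sync:nudge}
Every nudging intertwinement is finite-dimensionally-driven self-synchronous, and any $N>C_L\gr$ may be used. For synchronous $g$, it is self-synchronous whenever
\[
K>C_L\gr\qquad\text{and}\qquad\mu_1+\mu_2>\tfrac12\nu C_L^2\gr^2.
\]
\end{Thm}

\begin{Thm}\label{thm:sync:dr}
For synchronous $g$, a direct-replacement intertwinement is self-synchronous whenever \eqref{cond:K} holds with $C_0=C_0(\Theta)$ sufficiently large. If $M\in\cM_\theta^{mut}$, then $K>C_L\gr$ suffices.
\end{Thm}

Theorem \ref{thm:sync:nudge} gives \cite[Theorems 1.1.10, 1.1.11]{CFMV2}, with $K_*=(1+C_L\gr)\max\{1,\sqrt{2\nu}\}$. Theorem \ref{thm:sync:dr} with $\Theta=1$ gives \cite[Theorems 1.1.12, 1.1.13]{CFMV2}, with $\delta_1^*=\delta_2^*=1$ and with thresholds independent of $v_0$.

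\begin{Rmk}\label{rmk:reading}
We read two hypotheses of \cite{CFMV2} as its proofs do. First, $K$ is large in its Theorem 1.1.12; for $K<1$ there is no coupling at all. Second, the smallness of $1-\theta_1$ in its Theorems 1.1.9 and 1.1.13 is smallness in absolute value, as assumed in \cite[Section 4.4.5]{CFMV2}. Our results cover every real $\theta_1$, but we do not claim a synchronization threshold that is uniform as $\theta_1\to\infty$. For the bound on $\|v\|$, such uniformity is false (Remark \ref{rmk:example}).
\end{Rmk}

\subsection{Analytical Challenges}

The difficulty lies in the apriori estimates for direct replacement, because the coupling destroys the cancellation $(B(u),Au)=0$. In \cite{CFMV2}, the mutual class, the symmetric matrices with $\theta_1=1$ and $\theta_1=1/2$, and the perturbations of these two are treated separately. Each time, the nonlinearity is expanded in new variables and the resulting trilinear terms are estimated one by one.

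We keep the original variables and restore the cancellation. To see how, suppose that $v_1=v_2=u$ and $g_1=g_2$. The system becomes
\begin{equation}\label{eq:diagonal}
\frac{du}{dt}+\nu Au+(\sigma P+Q)B(u)=g_1,
\end{equation}
with $\sigma=1$ in the mutual class and $\sigma=2\theta_2$ in the symmetric class. Since
\[
(\sigma P+Q)(P+\sigma Q)=\sigma I,
\]
the nonlinearity conserves the \emph{weighted enstrophy} $\|Pu\|^2+\sigma\|Qu\|^2$, and likewise the weighted energy. For $\sigma\ge0$, the former controls the low modes. For $\sigma<0$ both are indefinite, but a linear combination of them is definite. When $v_1\ne v_2$, the same computation leaves a single error term. It is proportional to $P(v_1-v_2)$, which solves a heat equation. Once the low modes are bounded, one estimate of the enstrophy flux bounds the high modes, and one energy estimate proves all the synchronization statements.

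Several ingredients are borrowed. From \cite{CFMV2} we take the reduction of synchronization to uniform bounds, the heat equation, the nudging estimates, and the weights given to $v_1$ and $v_2$. Indeed, for $\sigma=1$ our functional is theirs, written in the original variables. The synchronization estimate is the Foias--Prodi argument as used in \cite{OT,AOT}, and the control of high modes by given low modes goes back to \cite{OT}. Subtracting a multiple of the energy from the enstrophy is a classical device \cite{Fj,Mar,TS}. What we add is the weight $\sigma$ between low and high modes, and the use of that device at the cut-off when $\sigma<0$.

\section{Mathematical Preliminaries}

We write $C$ for absolute constants and $c$ for constants that may depend on $\nu,K,M$. We use the following standard facts \cite{CF,FMRT}, for $u,u',u''$ in $V$ or $D(A)$ as appropriate:
\begin{gather}
|u|\le\|u\|,\qquad \|P_Nu\|\le N|P_Nu|,\qquad N|Q_Nu|\le\|Q_Nu\|,\label{eq:bernstein}\\
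|u|_4^2\le C_L|u|\|u\|,\qquad |u|_\infty^2\le C|u||Au|,\qquad |P_Nu|_\infty\le CL_N\|P_Nu\|,\label{eq:interp}\\
(B(u,u'),u'')=-(B(u,u''),u'),\qquad (B(u),u)=(B(u),Au)=0.\label{eq:orth}
\end{gather}
Since $PH$ is finite-dimensional, \eqref{eq:orth} gives
\begin{equation}\label{eq:crude}
|(B(u),\phi)|\le|\nabla\phi|_\infty|u|^2\le c|\phi||u|^2,\qquad\phi\in PH.
\end{equation}

\begin{Lem}\label{lem:gronwall}
Let $y\ge0$ be locally absolutely continuous, $\alpha>0$, and $\beta\ge0$. If $y'+\alpha y\le\beta+o(1)(1+y)$ as $t\to\infty$, then $\ls y\le\beta/\alpha$.
\end{Lem}

\begin{proof}
For each $\delta\in(0,\alpha)$, eventually $y'+(\alpha-\delta)y\le\beta+\delta$. Integrate, and let $\delta\to0$.
\end{proof}

\begin{Lem}\label{lem:local}
For either family, \eqref{eq:system} has a unique maximal solution with $v(0)=v_0$, which lies in $\cX_T$ for all $T$ less than some $T_*>0$. If $T_*<\infty$, then $\|v\|$ is unbounded on $[0,T_*)$.
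\end{Lem}

\begin{proof}
The solution of $v'+\nu Av=f$, $v(0)=v_0$, satisfies $\|v\|_{\cX_T}^2\le c(\|v_0\|^2+\int_0^T|f|^2dt)$. By \eqref{eq:interp},
\[
\int_0^T|B(u,u')|^2dt\le C\int_0^T|u||Au|\|u'\|^2dt\le CT^{1/2}\|u\|_{\cX_T}^2\|u'\|_{\cX_T}^2 .
\]
So for $T\le1$, the map $v\mapsto MF(v)-B(v)$ is Lipschitz from the ball of radius $R$ in $\cX_T$ to $L^2(0,T;H)^2$, with constant $c(1+R)T^{1/4}$. It vanishes at $0$. The contraction principle gives existence for a time that depends only on $\nu,K,M,\gr$ and an upper bound for $\|v_0\|$, which implies the last assertion. The same Lipschitz bound on short intervals gives uniqueness.
\end{proof}

These solutions have $dv/dt\in L^2(0,T;H)^2$, which justifies the energy identities below for almost every $t$. Our last preliminary bounds the enstrophy flux through the cut-off. Only the case $\kappa=0$ is needed before Section \ref{sect:negative}.

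\begin{Lem}\label{lem:flux}
For $u\in D(A)$ and $\kappa\in\mathbb R$, let $u^\kappa=u-\kappa A^{-1}Q_{K/2}u$. Then
\[
|(B(u),APu)|\le CL_K\|u^\kappa\|\,\|Q_{K/2}u\|\,|APu|.
\]
\end{Lem}

\begin{proof}
Let $a=P_{K/2}u$, $b=Q_{K/2}u$, $\zeta=\curl Pu$, and $\psi=\curl A^{-1}b$. With $(x_1,x_2)^\perp=(-x_2,x_1)$, we have $B(u)=\mathbb P((\curl u)u^\perp)$, $APu=-\nabla^\perp\zeta$, and $b=-\nabla^\perp\psi$. Integration by parts shows that $\int\zeta\,a\cdot\nabla\zeta=0$ and $\int\psi\,b\cdot\nabla\zeta=0$. Hence
\[
-(B(u),APu)=\int(\curl u)\,(a+b)\cdot\nabla\zeta
=\int(\curl Qu)\,a\cdot\nabla\zeta+\int(\curl u^\kappa)\,b\cdot\nabla\zeta .
\]
In absolute value, this is at most $\|b\||a|_\infty|APu|+\|u^\kappa\||b|_4|APu|_4$. Since $a=P_{K/2}u^\kappa$, \eqref{eq:bernstein} and \eqref{eq:interp} give $|a|_\infty\le CL_K\|u^\kappa\|$ and $|b|_4|APu|_4\le\sqrt2\,C_L\|b\||APu|$.
\end{proof}

\section{Synchronization}

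Put $w=v_1-v_2$, $p=Pw$, and $h=g_1-g_2$. Subtracting the equations in \eqref{eq:system} gives
\begin{equation}\label{eq:w}
\frac{dw}{dt}+\nu Aw+B(v_1)-B(v_2)=h+J,
\end{equation}
where $J=-(\mu_1+\mu_2)p$ for nudging and $J=P(B(v_1)-B(v_2))$ for direct replacement. In the latter case $p'+\nu Ap=Ph$, so that
\begin{equation}\label{eq:heat}
|p(t)|\le e^{-\nu t}|p(0)|+\int_0^te^{-\nu(t-s)}|h(s)|\,ds .
\end{equation}
Thus for direct replacement $p$ is bounded, and $p\to0$ if $g$ is synchronous.

\begin{Prop}\label{prop:sync}
Let $g$ be synchronous, let $v$ be a global solution, and let $N>C_L\Cm$. Then $|w|\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] nudging, with $|P_Nw|\to0$;
\item[(b)] nudging, with $N\le K$ and $\nu N^2\le2(\mu_1+\mu_2)$;
\item[(c)] direct replacement, with $N=K$.
\end{enumerate}
\end{Prop}

\begin{proof}
Fix $N_0\in(C_L\Cm,N)$. By \eqref{eq:orth}, $(B(v_1)-B(v_2),w)=(B(w,v_j),w)$ for both $j=1$ and $j=2$. So for large $t$, \eqref{eq:interp} gives
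\[
2|(B(v_1)-B(v_2),w)|\le2\nu N_0|w|\|w\|\le\nu\|w\|^2+\nu N_0^2|w|^2 .
\]
Test \eqref{eq:w} with $2w$ and use $\|w\|^2\ge N^2(|w|^2-|P_Nw|^2)$ to obtain
\[
\frac{d}{dt}|w|^2+\nu(N^2-N_0^2)|w|^2\le2|h||w|+\big[\nu N^2|P_Nw|^2+2(J,w)\big].
\]
The bracket is at most $o(1)$ in case (a), and at most $0$ in case (b). In case (c) we have $p\to0$, and \eqref{eq:crude} gives
\[
(J,w)\le c|p||v|^2\le c|p|\big(3\min_j|v_j|^2+2|w|^2\big).
\]
In every case, Lemma \ref{lem:gronwall} applies with $\beta=0$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{thm:sync:nudge} and \ref{thm:sync:dr}]
We use Theorems \ref{thm:gwp}--\ref{thm:bound:dr}, which are proved in the next section. For nudging, $\Cm\le\gr$. The two claims are then case (a), and case (b) with $N^2=\min\{K^2,2(\mu_1+\mu_2)/\nu\}$. For direct replacement, \eqref{cond:K} gives $\Cm\le C_1\gr$, so case (c) applies once $C_0$ is enlarged to exceed $C_LC_1$. In the mutual class $\Cm\le\gr$, so (c) applies as soon as $K>C_L\gr$.
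\end{proof}

\section{Apriori Estimates}

Given weights $\lambda_1,\lambda_2\ge0$ with $\lambda_1+\lambda_2=1$, we write, for pairs $u,u'$,
\[
\ip{u}{u'}=\lambda_1(u_1,u_1')+\lambda_2(u_2,u_2').
\]

\subsection{Nudging Intertwinement}

\begin{proof}[Proofs of Theorem \ref{thm:gwp} for nudging and of Theorem \ref{thm:bound:nudge}]
Testing \eqref{eq:system} with $Av$ gives $\frac{d}{dt}\|v\|^2\le\nu^{-1}|g|^2+c\|v\|^2$. By Lemma \ref{lem:local}, the solution is global.

In the symmetric class, which contains $M=0$, take $\lambda_1=\lambda_2=1/2$. Otherwise take $(\lambda_1,\lambda_2)=(\mu_2,\mu_1)/(\mu_1+\mu_2)$. Then $-\ip{MPv}{Av}$ equals
\[
\frac{\mu_1-\mu_2}2\|Pv\|^2+\frac{\mu_2}2\|p\|^2\qquad\text{or}\qquad\frac{\mu_1\mu_2}{\mu_1+\mu_2}\|p\|^2,
\]
respectively. Both are non-negative, so $\frac d{dt}\ip{Av}{v}+\nu\ip{Av}{Av}\le\nu^{-1}\ip gg$. Therefore
\[
\ls\big(\lambda_1\|v_1\|^2+\lambda_2\|v_2\|^2\big)\le\nu^2(\lambda_1\gr_1^2+\lambda_2\gr_2^2),
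\]
which gives every claim except \eqref{eq:split}. Under the hypotheses of \eqref{eq:split}, the quantity $\Gamma=\nu|Av|^2+\gamma\|Pv\|^2$ is at least $\gamma\|v\|^2$, and
\[
\frac12\frac d{dt}\|v\|^2+\Gamma\le|f||Av|+\gamma\|\tilde g\|\|v\|\le\big(\nu^{-1/2}|f|+\gamma^{1/2}\|\tilde g\|\big)\Gamma^{1/2}.
\]
Hence $\frac d{dt}\|v\|^2+\gamma\|v\|^2\le(\nu^{-1/2}|f|+\gamma^{1/2}\|\tilde g\|)^2$, and \eqref{eq:split} follows.
\end{proof}

\begin{Rmk}\label{rmk:split}
The bound \eqref{eq:split} is not needed for well-posedness or synchronization. Its counterpart in \cite[Theorem 1.1.4]{CFMV2} is printed with no condition on $K$ and with the $H$ norm of $\tilde g$. Both must be changed. For $g_1=g_2=(\sin nx_2,0)$, the pair $v=(\nu n^2+\gamma P)^{-1}g$ is a steady state. If $n>K$, it does not tend to $0$ as $\gamma\to\infty$. If $n=K$, $\gamma=\nu n^2$, and $f=0$, then $\|v\|=n|\tilde g|/2$.
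\end{Rmk}

\subsection{Direct-Replacement Intertwinement}

If $K<1$, then $P=0$ and the system is the nudging intertwinement with $M=0$. We therefore assume $K\ge1$.

\subsubsection{Preliminaries}
In both classes, each row of $I-M$ equals $\sigma(\lambda_1,\lambda_2)$, where
\[
(\sigma,\lambda_1,\lambda_2)=
\begin{cases}
(1,\theta_2,\theta_1),&M\in\cM_\theta^{mut},\\
(2\theta_2,\tfrac12,\tfrac12),&M\in\cM_\theta^{sym}.
\end{cases}
\]
Thus \eqref{eq:system} reads
\begin{equation}\label{eq:dr}
\frac{dv_i}{dt}+\nu Av_i+QB(v_i)+\sigma P\bar B=g_i,\qquad\bar B=\lambda_1B(v_1)+\lambda_2B(v_2).
\end{equation}
Define
\[
W=P+|\sigma|Q,\qquad
\kappa=\begin{cases}0,&\sigma\ge0,\\ \lfloor K^2\rfloor+\frac12,&\sigma<0,\end{cases}
\]
and let $\Lambda$ be the Fourier multiplier with symbol $\big||k|^2-\kappa\big|\ge1/2$. Then $\Lambda=A$ if $\sigma\ge0$, and $\Lambda=(Q-P)(A-\kappa)$ if $\sigma<0$. In either case,
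\begin{equation}\label{eq:key}
(\sigma P+Q)W\Lambda=|\sigma|(A-\kappa).
\end{equation}

\subsubsection{Apriori estimates}
The first lemma says that, up to an error proportional to $p$, the pair $v$ obeys the same balance laws as a solution of \eqref{eq:diagonal}.

\begin{Lem}\label{lem:balance}
For $S=W\Lambda$ and for $S=WA$,
\begin{equation}\label{eq:balance}
\frac d{dt}\ip{Sv}{v}+\nu\ip{Sv}{Av}+2\ip{B(v)}{(\sigma P+Q)Sv}\le\frac1\nu\ip{A^{-1}Sg}{g}+c|p|\ip{Sv}{v}.
\end{equation}
In particular, $E=\ip{W\Lambda v}{v}$ and $\cD=\ip{W\Lambda v}{Av}$ satisfy $0\le E\le\cD$ and
\begin{equation}\label{eq:E}
E'+\nu\cD\le\nu^{-1}\max\{1,|\sigma|\}\max\{1,\kappa\}\ip gg+c|p|E.
\end{equation}
\end{Lem}

\begin{proof}
Test \eqref{eq:dr} with $\lambda_iSv_i$ and sum over $i$. Since
\[
B(v_1)-\bar B=\lambda_2(B(v_1)-B(v_2)),\qquad B(v_2)-\bar B=-\lambda_1(B(v_1)-B(v_2)),
\]
the result is
\[
\frac12\frac d{dt}\ip{Sv}{v}+\nu\ip{Sv}{Av}+\ip{B(v)}{(\sigma P+Q)Sv}
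=\ip{g}{Sv}+\sigma\lambda_1\lambda_2\big(B(v_1)-B(v_2),Sp\big).
\]
By \eqref{eq:crude}, the last term is at most $c|p||\sigma|\ip vv$. This is at most $c|p|\ip{Sv}v$, because $S\ge\frac12\min\{1,|\sigma|\}$. Also $2\ip g{Sv}\le\nu\ip{Sv}{Av}+\nu^{-1}\ip{A^{-1}Sg}g$. This proves \eqref{eq:balance}.

For $S=W\Lambda$, the nonlinear term in \eqref{eq:balance} vanishes by \eqref{eq:key} and \eqref{eq:orth}. Since $W\le\max\{1,|\sigma|\}$ and $A^{-1}\Lambda\le\max\{1,\kappa\}$, we obtain \eqref{eq:E}.
\end{proof}

The second lemma says that the low modes control the high modes.

\begin{Lem}\label{lem:high}
Let $i\in\{1,2\}$.
\begin{enumerate}
\item[(i)] If $Pv_i$ is bounded on a finite interval $[0,T)$, then so is $\|v_i\|$.
\item[(ii)] There is an absolute constant $C_*$ such that, if $\ls\|Pv_i\|\le\nu\Cr$ and $K\ge2C_*L_K\Cr$, then $\ls\|v_i\|^2\le2\nu^2(\Cr^2+\gr^2)$.
\end{enumerate}
\end{Lem}

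\begin{proof}
Let $y=\|Qv_i\|^2$, and test \eqref{eq:dr} with $2AQv_i$. By \eqref{eq:orth}, $(B(v_i),AQv_i)=-(B(v_i),APv_i)$. Lemma \ref{lem:flux} with $\kappa=0$, Young's inequality, and \eqref{eq:bernstein} give
\[
y'+\nu K^2y\le\nu^3\gr^2+C_*L_KK\|Pv_i\|\big(\|Pv_i\|^2+y\big).
\]
This inequality is linear in $y$, which proves (i). In (ii), $C_*L_KK\|Pv_i\|\le\nu K^2/2+o(1)$. Lemma \ref{lem:gronwall} then gives $\ls y\le2\nu^2\gr^2/K^2+\nu^2\Cr^2$, and the claim follows since $K\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp} for direct replacement]
Suppose that $T_*<\infty$. By \eqref{eq:heat} and \eqref{eq:E}, both $p$ and $E$ are bounded on $[0,T_*)$. Since $\min_j|Pv_j|^2\le2E$ and $Pv_1-Pv_2=p$, both $Pv_1$ and $Pv_2$ are bounded there. By Lemma \ref{lem:high}(i), so is $\|v\|$. This contradicts Lemma \ref{lem:local}.
\end{proof}

\subsubsection{Uniform-in-time estimates: $\theta_2\ge0$}
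From now on, $g$ is synchronous, so that $p\to0$. We also assume $|\theta_2|\le\Theta$, so that $|\sigma|\le2\Theta$, and we allow $C$ to depend on $\Theta$.

\begin{proof}[Proof of Theorem \ref{thm:bound:dr} for $\theta_2\ge0$]
Here $\sigma\ge0$ and $\kappa=0$. Applying Lemma \ref{lem:gronwall} to \eqref{eq:E} gives, for every $K$,
\[
\ls\sum_j\lambda_j\big(\|Pv_j\|^2+\sigma\|Qv_j\|^2\big)\le\max\{1,\sigma\}\,\nu^2\sum_j\lambda_j\gr_j^2 .
\]
For $\sigma=1$, this proves the last sentence of the theorem. In general, since $p\to0$, it gives $\ls\|Pv_i\|\le\sqrt{2\Theta}\,\nu\gr$ for $i=1,2$. Now apply Lemma \ref{lem:high}(ii).
\end{proof}

All the theorems are now proved for the mutual class, and for the symmetric class with $\theta_1\le1$.

\subsubsection{Uniform-in-time estimates: $\theta_2<0$}\label{sect:negative}
In the remaining case, $E$ gives little control of the modes with $|k|^2$ close to $\kappa$. These are exactly the modes that are suppressed in the factor $\|u^\kappa\|$ of Lemma \ref{lem:flux}.

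\begin{proof}[Proof of Theorem \ref{thm:bound:dr} for $\theta_2<0$]
Here $\sigma<0$, $\lambda_1=\lambda_2=1/2$, and $K^2/2\le\kappa\le3K^2/2$. Put
\[
X=\ip{WAv^\kappa}{v^\kappa},\quad Y=\ip{WAQ_{K/2}v}{v},\quad Z=\ip{WAv}{v},\quad Z_1=\ip{WAv}{Av}.
\]
Since $\|Pv\|^2\le2Z$, Lemma \ref{lem:high}(ii) reduces the proof to showing that $\ls Z\le C\nu^2\gr^2$.

\emph{Step 1: $X$ is small on average.} We claim that
\begin{equation}\label{eq:compare}
0\le Z-Y\le X\le25\min\{Z,\ K^{-2}\cD\}.
\end{equation}
Let $\alpha=|k|^2$. Apart from the common weight $W$, the symbols of $Z$ and $\cD$ are $\alpha$ and $\alpha|\alpha-\kappa|$. If $\alpha\le K^2/4$, the symbol of $X$ is $\alpha$, and $|\alpha-\kappa|\ge K^2/4$. If $\alpha>K^2/4$, it is $\alpha(1-\kappa/\alpha)^2$, and $|1-\kappa/\alpha|\le\min\{5,4|\alpha-\kappa|/K^2\}$. This proves \eqref{eq:compare}.

For large $t$, \eqref{eq:E} gives $E'+\frac\nu2\cD\le CK^2\nu^3\gr^2$. Integrating and using \eqref{eq:compare}, we get
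\begin{equation}\label{eq:average}
\ls\frac1t\int_0^tX\,ds\le C\nu^2\gr^2.
\end{equation}

\emph{Step 2: An inequality for $Z$.} Take $S=WA$ in \eqref{eq:balance}. Then $(\sigma P+Q)S=|\sigma|(A-2AP)$. By \eqref{eq:orth}, Lemma \ref{lem:flux}, and the bound $|\sigma|\le2\Theta W$, the absolute value of the nonlinear term is
\[
4|\sigma||\ip{B(v)}{APv}|\le CL_K(XYZ_1)^{1/2}\le\frac\nu4Z_1+\frac{CL_K^2}{\nu}XY.
\]
We have $Z_1\ge Z$ and $Z_1\ge K^2Y/4$. Moreover, $c|p|\le\nu/4$ after some time $t_0$. So for $t\ge t_0$,
\begin{equation}\label{eq:Z}
Z'+\frac\nu4Z+\frac{\nu K^2}{16}\Big(1-\frac X{25R}\Big)Y\le C\nu^3\gr^2,\qquad R:=\frac{\nu^2K^2}{C'L_K^2},
\end{equation}
where $C'$ depends only on $\Theta$. Choose $C_0$ in \eqref{cond:K} so large that the right side of \eqref{eq:Z} is at most $\nu R/8$ and the right side of \eqref{eq:average} is at most $R/4$.

\emph{Step 3: $Z$ falls below $R$ and stays there.} Suppose that $Z\ge R$ for all $t\ge t_0$. Then $1-X/R\le Y/Z\le1$ by \eqref{eq:compare}, and dividing \eqref{eq:Z} by $Z$ gives
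\[
(\ln Z)'\le-\frac{\nu K^2}{16}\Big(1-\frac{2X}R\Big).
\]
By \eqref{eq:average}, $\ln Z\to-\infty$, a contradiction. Hence $Z(t_1)<R$ for some $t_1\ge t_0$.

For $t\ge t_1$, as long as $Z\le R$, we have $X\le25R$, and \eqref{eq:Z} gives
\[
Z'+\frac\nu4Z\le C\nu^3\gr^2\le\frac{\nu R}8 .
\]
This keeps $Z$ at most $\max\{Z(t_1),R/2\}<R$. By continuity, the inequality holds for all $t\ge t_1$, and therefore $\ls Z\le4C\nu^2\gr^2$.
\end{proof}

\begin{Rmk}\label{rmk:example}
The constants in Theorem \ref{thm:bound:dr} cannot be uniform as $\theta_1\to\infty$. Fix $K\ge1$ and an integer $n>K$, and let
\[
s=\nabla^\perp\big(\cos nx_1+\cos(nx_1+x_2)\big),\qquad r=PB(s)=\big(\tfrac n2\sin x_2,\,0\big).
\]
Then $Ar=r$, $B(r)=0$, and $Ps=PB(r,s)=PB(s,r)=0$. Take $\sigma=-\nu/\epsilon^2$, that is, $\theta_1=1+\nu/(2\epsilon^2)$. Then $u=r+\epsilon s$ is a steady solution of \eqref{eq:diagonal} with a force of size $O(\epsilon)$. As $\epsilon\to0$, the solution $v=(u,u)$ has $\gr\to0$, while $\|v\|\ge\|r\|>0$.
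\end{Rmk}

\end{document}
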